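\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\MM{\mathbb M}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\End{\mathrm{End}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\pr{\mathrm{pr}}
\newcommand\calB{\mathcal B}
\newcommand\calK{\mathcal K}
\newcommand\calZ{\mathcal Z}
\newcommand\dfn{\bf}

\begin{document}
\pagestyle{plain}
\title{Isotropic graphs and feedback Nash equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Engwerda [2000] counted the feedback Nash equilibria of linear-quadratic
  differential games with one state variable. With $n$ state variables the
  equilibria solve a system of coupled algebraic Riccati equations, for which
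  only the B\'ezout bound seems to have been known. We find the largest
  possible number of regular complex solutions, for every $n$ and every number
  $N$ of players, by collapsing a vector bundle over the space of complete
  collineations.

  If $N=2$ or $n\le 2$, we show that all these solutions can be real and
  stabilizing at once. Thus the maximal number of regular feedback Nash
  equilibria of a two-player game is
  $4^n\dim\End_{SL_n}(V_\rho\otimes V_\rho)=4,32,512,18432,\ldots$,
  and that of an $N$-player game with two state variables is $4^N(2^N-N)$.
  The proof extends the reality theorem of Vakil [2006] from Schubert
  varieties to images of certain vector bundles over Bott--Samelson manifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Isotropic graphs}
Fix $n\ge1$ and $N\ge2$. Let $E=(\R^n)^{N+1}$, with points written
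$(x,p_1,\ldots,p_N)$, and let $H=(H_1,\ldots,H_N)$ be a tuple of quadratic forms
on $E$. Consider the equations
\begin{equation}\label{eq:quadrics}
  H_i(x,K_1x,\ldots,K_Nx)=0\quad\text{for all $x$},\qquad i=1,\ldots,N,
\end{equation}
in which the unknowns $K_1,\ldots,K_N$ are {\em symmetric} $n\times n$ matrices.
They say that the graph of $K=(K_1,\ldots,K_N)$ is isotropic for every $H_i$.
There are $N\binom{n+1}2$ scalar equations, and as many unknowns. A solution of
such a square system is {\dfn regular} if the Jacobian is invertible there, or
equivalently, if it is a reduced isolated point of the scheme of solutions.

Let $V_\lambda$ be the irreducible representation of $GL_n$ with highest weight
$\lambda$, and let $\rho=(n-1,\ldots,1,0)$. Take variables $\xi_1,\ldots,\xi_n$
and $\eta_1,\ldots,\eta_n$, permuted separately by $S_n\times S_n$. With
$z_j=\xi_j+\eta_j$ and $z_0=0$, define
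$$
  \Psi(\xi,\eta)=\prod_{j,k}(\xi_j+\eta_k)\sum_{w\in S_n\times S_n}w\cdot
  \frac{\prod_{j<k}(\xi_k-\eta_j)^N}
  {\prod_{j}(z_j-z_{j-1})\,\prod_{j<k}(\xi_k-\xi_j)(\eta_k-\eta_j)}.
$$

\begin{Theorem}\label{thm:complex}
  The function $\Psi$ is a polynomial. Let $D(n,N)$ be the coefficient of
  $(\xi_1\cdots\xi_n)^{(N+1)n-1}$ in
  $$ \frac1{n!}\ \Psi(\xi,0)\,\prod_{j\le k}(\xi_j+\xi_k)^N\,
  \prod_{j\ne k}(\xi_j-\xi_k). $$
  For every complex $H$, the system \eqref{eq:quadrics} has at most $D(n,N)$
  regular complex solutions. For general $H$ it has exactly $D(n,N)$ complex
  solutions, all regular. Moreover
  $$ D(n,N)\le 2^{nN}\dim\End_{SL_n}\big(V_\rho^{\otimes N}\big). $$
\end{Theorem}

Let $R(n,N)$ be the largest number of regular {\em real} solutions of
\eqref{eq:quadrics}, as $H$ varies over tuples of real forms.

\begin{Theorem}\label{thm:real}
  For any positive integers $a,b$ with $a+b=N$,
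  $$ R(n,N)\ \ge\ 2^{nN}\dim\Hom_{SL_n}\big(V_{a\rho}\otimes V_{b\rho},\,
  V_\rho^{\otimes N}\big). $$
  If $N=2$ or $n\le2$ then $R(n,N)=D(n,N)$, and the values are
  $$ R(n,2)=4^n\dim\End_{SL_n}(V_\rho\otimes V_\rho), $$
  $$ R(1,N)=2^N,\qquad R(2,N)=4^N(2^N-N). $$
\end{Theorem}

\begin{Corollary}\label{cor:growth}
  We have $R(n,2)\ge 4^n(4/3)^{\binom n2}$. For fixed $n$, the numbers
  $R(n,N)^{1/N}$ tend to $2^{\binom{n+1}2}$ as $N\to\infty$.
\end{Corollary}

\subsection{Linear-quadratic games}
A {\dfn game} with $n$ states and $N$ players consists of real vector spaces
$U_1,\ldots,U_N$ of any finite dimensions, with direct sum $U$, a linear map
$f:\R^n\oplus U\to\R^n$, and quadratic forms $q_1,\ldots,q_N$ on
$\R^n\oplus U$ such that $q_i$ is positive definite on $U_i$. Player $i$
chooses the control $u_i\in U_i$ and pays $J_i$, where
$$ \dot x=f(x,u),\qquad J_i=\int_0^\infty q_i\big((x,u)\big)\,dt. $$
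As in \cite{ES}, we make no further definiteness assumption on the costs.

A {\dfn feedback} is a linear map $F=(F_1,\ldots,F_N):\R^n\to U$. Write
$\bar Fx=(x,Fx)$. The feedback is {\dfn stabilizing} if all eigenvalues of
$f\circ\bar F$ have negative real part. A stabilizing $F$ is a {\dfn feedback
Nash equilibrium} if no player $i$, from any initial state, can lower $J_i$ by
changing $F_i$ so that the feedback remains stabilizing.

The {\dfn coupled Riccati equations} of the game, in the unknowns $F$ and
symmetric $K_1,\ldots,K_N$, are
\begin{align}
  q_i(\bar Fx)+2\langle K_ix,f(\bar Fx)\rangle&=0
  &&\text{for all $x$,}\label{eq:R1}\\
  q_i(u,\bar Fx)+\langle K_ix,f(u)\rangle&=0
  &&\text{for all $x$ and all $u\in U_i$.}\label{eq:R2}
\end{align}
Here $q_i(\cdot,\cdot)$ is the symmetric bilinear form of $q_i$. This is again a
square system. The equilibria correspond bijectively to its real solutions with
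$F$ stabilizing \cite{ES}; we recall why in Section \ref{sec:games}. An
equilibrium is {\dfn regular} if the corresponding solution is.

\begin{Theorem}\label{thm:games}
  Consider games with $n$ states and $N\ge2$ players.
  \begin{enumerate}
  \item The coupled Riccati equations have at most $D(n,N)$ regular complex
    solutions. For a general game with given dimensions $\dim U_i\ge2n$, they
    have exactly $D(n,N)$ complex solutions, all regular.
  \item The maximal number of regular feedback Nash equilibria is $R(n,N)$.
    In particular, for two players it is
    $4^n\dim\End_{SL_n}(V_\rho\otimes V_\rho)$.
  \item There is a game with $n$ states and $N+1$ players, in which every $q_i$
    is positive definite on all of $\R^n\oplus U$, with at least $R(n,N)$
    regular feedback Nash equilibria.
  \end{enumerate}
\end{Theorem}

\begin{Example}
  For $n=2$ we have $V_\rho=\C^2$, whose tensor square has two inequivalent
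  summands. So two players can have $16\cdot2=32$ regular equilibria, and no
  more. For $n=3$, $V_\rho$ is the adjoint representation, and the multiplicities
  in its tensor square are $2,1,1,1,1$. For $n=4$ the multiplicities are $4$
  (once), $3$ (four times), $2$ (three times) and $1$ (eight times). Summing
  squares gives the following table for two players.
  $$
  \begin{array}{r|cccc}
    n&1&2&3&4\\ \hline
    \text{B\'ezout bound}&4&64&4096&1048576\\
    \text{maximal number of regular equilibria}&4&32&512&18432
  \end{array}
  $$
  With more players the inequality in Theorem \ref{thm:complex} can be strict.
  For instance $D(2,4)=4^4\cdot12$, while
  $\dim\End_{SL_2}((\C^2)^{\otimes4})=14$.
\end{Example}

These games were introduced by Starr and Ho \cite{SH}. With a single player
there is at most one stabilizing solution, and the other solutions are understood
through the Lagrangian Grassmannian \cite{Sh}. With several players, the counts
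we know of all concern $n=1$. For costs $\alpha_ix^2+\beta_iu_i^2$, Engwerda
showed that two players have at most three equilibria \cite{E1}, and that $N$
players have at most $2^N$ \cite{E2}. (Our value $R(1,2)=4$ exceeds three
because we allow cross terms in the costs.) Scalar games in discrete time are
treated in \cite{SOK,NSM,CBZ}, and \cite{SOK} presents this as a first step
toward the nonscalar problem. For $n>1$ one can find the equilibria of a given
game by Gr\"obner bases \cite{PS}. The only general estimate we are aware of is
B\'ezout's $2^{N\binom{n+1}2}$; compare \cite[\S4.3.3]{Kr}. For totally mixed
equilibria of finite games, the corresponding extremal problem was solved by
McKelvey and McLennan \cite{MM}; see \cite{APS} for a treatment by vector bundles.

Theorems \ref{thm:complex}--\ref{thm:games} provide
\begin{itemize}
\item the sharp bound on regular complex solutions, for all $n$ and $N$;
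\item the sharp bound on regular equilibria, when $N=2$ or $n\le2$;
\item three-player games with positive definite costs whose number of
  equilibria is exponential in $n^2$.
\end{itemize}
When $n$ and $N$ are both at least $3$, we bound $R(n,N)$ on both sides but do
not determine it. Section \ref{sec:beyond} lists what remains open.

\section{Splitting a collapsing over the reals}\label{sec:split}

Varieties are complex and irreducible, and {\dfn real} means stable under
conjugation. Let $G=GL_n$, let $B$ be its lower triangular subgroup, and let $T$
be the diagonal torus, with weights $\xi_1,\ldots,\xi_n$. These act on the left
on the space $\MM_m$ of $n\times m$ matrices, and $GL_m$ acts by column
operations. Let $C_k\subseteq\C^n$ be the $B$-stable subspace of dimension $k$.

A $T$-stable cycle in $\MM_m$ has a {\dfn multidegree}, its $T$-equivariant
class, which is a polynomial in $\xi$ and is constant in flat families
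\cite[Chapter 8]{MS}. Taking row spans identifies the $G$-stable subvarieties
that contain a matrix of rank $n$ with the subvarieties of $\Gr(n,m)$. We write
$\hat Y\subseteq\MM_m$ for the one corresponding to $Y\subseteq\Gr(n,m)$. Its
multidegree represents the class of $Y$, when the $\xi_j$ are read as the Chern
roots of the dual $S^*$ of the tautological bundle. We need three more facts.

\begin{enumerate}
\item[(a)] Let $B'\subset GL_m$ be the upper triangular group. The
  $B\times B'$-stable subvarieties of $\MM_m$ are the {\dfn matrix Schubert
  varieties}. They are real, and their multidegrees are distinct Schubert
  polynomials, hence linearly independent \cite[Chapter 15]{MS}.
\item[(b)] The product of a Schubert polynomial with $\xi_1\cdots\xi_k$ is a sum
  of distinct Schubert polynomials. This is a case of the Pieri rule \cite{So1}.
\item[(c)] Let $P\supseteq B$ be parabolic and $X\subseteq\MM_m$ a $B$-stable
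  subvariety. If the Kempf collapsing $P\times^BX\to P\cdot X$ is generically
  finite of degree $d$, then $d$ times the multidegree of $P\cdot X$ is obtained
  from that of $X$ by divided differences (\cite{Jo}, \cite[Theorem 1]{KS}).
  A divided difference takes a Schubert polynomial to another one or to zero.
  So $d=1$ when $X$ is a matrix Schubert variety.
\end{enumerate}

By a {\dfn collapsing} we will mean a $B$-stable closed subvariety
$Z\subseteq\calB\times\MM_m$, where $\calB$ is a projective $B$-variety defined
over $\R$, together with its proper projection $\pr:Z\to\MM_m$. It is
{\dfn contracted} if $\dim\pr(Z)<\dim Z$.

An {\dfn arc} is an element $\gamma\in GL_m(\R[t,t^{-1}])$. Let $Z_\gamma$ be the
cycle of the flat limit of $\gamma(t)Z$ as $t\to0$. Its components are
collapsings, and $\pr_*(Z_\gamma)=(\pr_*Z)_\gamma$ because specialization
commutes with proper pushforward \cite[\S10.1]{F}. Call $\gamma$ {\dfn simple for
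$Z$} if each uncontracted component of $Z_\gamma$ is real and has multiplicity
one.

Given arcs $\gamma_1,\ldots,\gamma_r$, define lists $\calZ_0,\ldots,\calZ_r$ as
follows. The list $\calZ_0$ consists of $Z$, or is empty if $Z$ is contracted.
To obtain $\calZ_s$, replace each member of $\calZ_{s-1}$ by the uncontracted
components of its limit along $\gamma_s$. A real collapsing $Z$ is {\dfn split}
if the arcs can be chosen so that
\begin{itemize}
\item each $\gamma_s$ is simple for every member of $\calZ_{s-1}$, and
\item every member of $\calZ_r$ maps birationally onto a matrix Schubert variety.
\end{itemize}
The use of generically reduced degenerations to produce real solutions is due to
Sottile \cite{So2} and Vakil \cite{V}. Working upstairs in $\calB\times\MM_m$
keeps apart components that have the same image. The next lemma is an elementary
relative of Brion's theorem on multiplicity-free subvarieties \cite{Br2}.

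\begin{Lemma}\label{lem:multfree}
  Suppose given finitely many real collapsings $Z$ over $\MM_m$, such that each
  $\pr_*Z$ has multidegree a sum of distinct Schubert polynomials. Then there is
  one arc that is simple for all of them, and such that every uncontracted
  component of every limit maps birationally onto a matrix Schubert variety.
\end{Lemma}

\begin{proof}
  Each cycle $\pr_*Z$ is a cone, so it has a Chow point, which is a line in a
  representation of $GL_m$. We argue as for generic initial ideals. Let
  $\gamma(t)=\lambda(t)g$, where $g$ is a general real matrix and $\lambda$ is a
  diagonal one-parameter subgroup that separates the weights of these
  representations. For $\lambda$ in a suitable Weyl chamber, each Chow point
  tends to a highest weight line for $B'$. Hence $(\pr_*Z)_\gamma$ is a positive
  combination of matrix Schubert varieties. By (a) and the hypothesis, its
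  coefficients all equal $1$.

  This cycle is also $\pr_*(Z_\gamma)$. So each of its components is the image of
  exactly one component of $Z_\gamma$, which has multiplicity one and maps with
  degree one. By uniqueness that component is real.
\end{proof}

\begin{Lemma}\label{lem:operations}
  If $Z\subseteq\calB\times\MM_m$ is split, then so are
  $$ Z\times C_k\subseteq\calB\times\MM_{m+1}\qquad\text{and}\qquad
  P\times^BZ\subseteq(P\times^B\calB)\times\MM_m, $$
  for any $k$ and any parabolic $P\supseteq B$. The second inclusion is
  $[p,(\beta,X)]\mapsto([p,\beta],pX)$.
\end{Lemma}

\begin{proof}
  Both constructions commute with $GL_m$, and locally each is the product with a
  smooth real variety. So they commute with limits along arcs, and preserve
  multiplicities and reality of components. They also take contracted
  collapsings to contracted ones. The arcs that split $Z$ therefore remain simple
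  at every step. The new final list consists of uncontracted collapsings of the
  form $Z'\times C_k$, respectively $P\times^BZ'$, where $Z'$ maps birationally
  onto a matrix Schubert variety $X$.

  In the second case $P\times^BZ'$ maps birationally onto the matrix Schubert
  variety $P\cdot X$, by (c). In the first case $Z'\times C_k$ maps birationally
  onto $X\times C_k$, whose multidegree is $\xi_1\cdots\xi_{n-k}$ times that of
  $X$. By (b) and Lemma \ref{lem:multfree}, one more arc completes the splitting.
\end{proof}

A {\dfn gallery} of type $(k_1,\ldots,k_l)$ is a sequence of complete flags
$W^0,\ldots,W^l$ in $\C^n$, in which $W^s$ agrees with $W^{s-1}$ except possibly
in dimension $k_s$. Assign to each of the $m$ columns an index $s$ and a
dimension $d$. The resulting {\dfn gallery bundle} is the variety of pairs
(gallery, matrix) in which each column lies in its assigned subspace $W^s_d$.

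\begin{Proposition}\label{prop:gallery}
  Every gallery bundle is split.
\end{Proposition}

\begin{proof}
  Galleries are parametrized by a Bott--Samelson tower over $G/B$, as in
  \cite{Ma}. Permuting the columns is a constant arc, and after doing so the
  gallery bundle is
  $$ G\times^B\Big(A_0\times P_{k_1}\times^B\big(A_1\times\cdots
  \times(P_{k_l}\times^BA_l)\big)\Big), $$
  where the $P_k$ are the minimal parabolics and each $A_s$ is a product of
  subspaces $C_d$. Start from a point and apply Lemma \ref{lem:operations}
  repeatedly.
\end{proof}

We now use Vakil's theorem \cite{V}: given a Grassmannian and an integer $r$,
there are $r$ real flags such that every Schubert problem with $r$ conditions,
imposed at these flags, has the expected number of distinct solutions, all real.

\begin{Proposition}\label{prop:realpoints}
  Let $Z\subseteq\calB\times\MM_m$ be a split collapsing, where $G$ acts on
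  $\calB$ and preserves $Z$. Suppose $Z$ maps birationally onto $\hat Y$, for some
  $Y\subseteq\Gr(n,m)$. Let $Y^\circ\subseteq Y$ be a smooth dense open set, and
  let $\lambda^1,\ldots,\lambda^N$ index Schubert classes of total codimension
  $\dim Y$. Then for suitable real flags, the corresponding Schubert cells meet
  $Y^\circ$ transversally in $\int_Y\prod_i\sigma_{\lambda^i}$ real points.
\end{Proposition}

\begin{proof}
  Take $N+1$ flags from Vakil's theorem. All the solutions have intersection
  multiplicity one, so they are transverse and persist when the flags are
  perturbed. We may thus assume that the flags are general, and that the last one
  is fixed by $B'$. Let $Q$ be the intersection of the cells of types
  $\lambda^1,\ldots,\lambda^N$ for the first $N$ flags. It is smooth of
  codimension $\dim Y$. It meets each $B'$-stable Schubert variety $\Omega$ of
  dimension $\dim Y$ transversally, in $\int_\Omega\prod_i\sigma_{\lambda^i}$ real
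  points.

  Since $G$ is connected, every member $Z'$ of every list $\calZ_s$ is $G$-stable.
  Let $\bar Z'$ be the quotient by $G$ of the part of $Z'$ lying over matrices of
  rank $n$, and let $\pi:\bar Z'\to\Gr(n,m)$ be the induced map. For
  $g\in GL_m(\R)$, call a smooth real point of $\bar Z'$ {\dfn good for $g$} if
  $g\circ\pi$ meets $Q$ transversally there. Good points persist under small
  changes of $g$. By Kleiman's transversality theorem, a small change of $g$ also
  moves them off any given proper closed subset of $\bar Z'$.

  Put $c=\int_Y\prod_i\sigma_{\lambda^i}$. The images in $\Gr(n,m)$ of the members
  of $\calZ_r$ are Schubert varieties (or empty) whose classes add up to $[Y]$.
  So for some $g$ near $1$, the members of $\calZ_r$ have at least $c$ good points
  in total.

  Suppose this holds for $\calZ_s$ and some $g$. Perturb $g$ so that each good
  point is a smooth point of the whole scheme-theoretic limit to which its
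  component belongs. This is possible because $\gamma_s$ is simple. At such a
  point the flat family is smooth over the $t$-line. By the implicit function
  theorem, for small real $t\ne0$ these points deform to distinct points of the
  members of $\calZ_{s-1}$ that are good for $g\gamma_s(t)$.

  By descending induction $\bar Z$ has $c$ good points for some $g$. Perturb $g$
  once more, so that they lie over $Y^\circ$ and in the locus where $\pi$ is an
  isomorphism, and so that the whole intersection is transverse. Then translate
  the flags by $g^{-1}$.
\end{proof}

\section{Complete collineations, real quadrics, and the proofs of Theorems
  \ref{thm:complex} and \ref{thm:real}}

From now on $m=(N+1)n$ and $\Gr=\Gr(n,E\otimes\C)$. Write a matrix in $\MM_m$ in
square blocks as $[X_0|X_1|\cdots|X_N]$. We name its columns after the coordinates
on $E$: those of $X_0$ are $x_1,\ldots,x_n$, and those of $X_i$ are
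$p_{i1},\ldots,p_{in}$. The graph of $K$ is the row span of
$[I|K_1|\cdots|K_N]$. These graphs form a linear subspace $\calK$ of the big cell
of $\Gr$. Let $Y$ be its closure.

Let $s_\lambda$, $e_k$ and $h_k$ denote the Schur, elementary and complete
symmetric polynomials in $\xi$, and let $\delta=(n,\ldots,1)$. Then
$s_\rho=\prod_{j<k}(\xi_j+\xi_k)$ and $s_\delta=e_ns_\rho$. If $V',V''$ are
polynomial representations of $GL_n$ of degree $N\binom n2$, with characters
$\chi',\chi''$, then
\begin{equation}\label{eq:pairing}
  \int_\Gr e_n^N\,\chi'\chi''=\dim(V'\otimes V'')^{SL_n}.
\end{equation}
Indeed, for $V_\lambda$ and $V_\mu$ both sides equal $1$ if
$\lambda_j+\mu_{n+1-j}=N(n-1)$ for all $j$, and vanish otherwise. Note also that
each $V_{a\rho}$ is self-dual under $SL_n$.

\subsection{Complete collineations and the proof of Theorem \ref{thm:complex}}

The variety $\hat Y$ is the closure of the set of matrices with $X_0$ invertible
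and every $X_0X_i^T$ symmetric. It is stable under the action of $G\times G$ by
$$ X_0\mapsto gX_0h^T,\qquad X_i\mapsto gX_ih^{-1}\quad(i\ge1). $$
The $(j,k)$ entry of $X_0$ has weight $\xi_j+\eta_k$, and that of $X_i$ has
weight $\xi_j-\eta_k$. The symmetry equations alone can have further components
on which $X_0$ is singular. We avoid these by using complete collineations, as
Lian \cite{Li} does in a different excess intersection problem.

\begin{Lemma}\label{lem:class}
  The $T\times T$-multidegree of $\hat Y$ is $\Psi(\xi,\eta)$.
\end{Lemma}

\begin{proof}
  In the space of matrices $X_0$, blow up successively the strict transforms of
  the loci of rank at most $0,1,\ldots,n-2$. The result $\mathcal C$ is smooth
  \cite{Vai}. By Gaussian elimination, it is covered by the $(n!)^2$ translates
  under $S_n\times S_n$ of an affine space on which
  $$ X_0=u\,\mathrm{diag}(t_1,\ t_1t_2,\ \ldots,\ t_1\cdots t_n)\,v^T. $$
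  The coordinates are the $t_j$ and the entries of the lower unitriangular
  matrices $u,v$. Their weights are $z_j-z_{j-1}$, and $\xi_k-\xi_j$ and
  $\eta_k-\eta_j$ for $j<k$.

  Put $X'=u^{-1}X_iv$. Where $X_0$ is invertible, $X_0X_i^T$ is symmetric if and
  only if
  $$ X'_{kj}=t_{j+1}\cdots t_k\,X'_{jk}\qquad\text{for all }j<k. $$
  These linear equations are independent at every point of the chart. Hence the
  solution spaces extend to an equivariant subbundle $\mathcal E$ of
  $\mathcal C\times\MM_n$. At the origin of the chart, the quotient
  $\MM_n/\mathcal E$ has weights $\xi_k-\eta_j$ for $j<k$.

  The total space of $\mathcal E^{\oplus N}$ is smooth, and maps properly and
  birationally onto $\hat Y$. Its torus-fixed points are the zero vectors over the
  origins of the charts. By localization \cite[\S4]{Br1}, the multidegree of
  $\hat Y$ is the sum over these points of the product of the weights of $\MM_m$
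  divided by the product of the tangent weights. This sum is $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
  By Lemma \ref{lem:class}, $\Psi$ is a polynomial and $[Y]=\Psi(\xi,0)$. The
  tuples $H$ give sections that generate the bundle $(\Sym^2S^*)^{\oplus N}$,
  whose rank is $\dim Y$. The zero scheme of such a section on $\calK$ is the
  scheme of solutions of \eqref{eq:quadrics}. By Bertini's theorem a general
  section has no zero on $Y\setminus\calK$, and has reduced isolated zeros on
  $\calK$. Their number is
  $$ \int_\Gr\Psi(\xi,0)\prod_{j\le k}(\xi_j+\xi_k)^N
  =2^{nN}\int_Ys_\delta^N. $$
  The integral over $\Gr$ of a symmetric polynomial $\chi$ is the coefficient of
  $(\xi_1\cdots\xi_n)^{m-1}$ in $\frac1{n!}\chi\prod_{j\ne k}(\xi_j-\xi_k)$. So
  this number is $D(n,N)$. Regular solutions persist under perturbation, which
  gives the bound for all $H$.

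  Let $\omega_i$ be the skew form $\sum_jx_j\wedge p_{ij}$ on $E$. The bilinear
  forms $H_i+\omega_i$ give a section of the globally generated bundle
  $(S^*\otimes S^*)^{\oplus N}$, whose rank is $\dim\Gr$. On the big cell its zero
  scheme is again the scheme of solutions of \eqref{eq:quadrics}. Perturbing to a
  general section shows that
  $$ D(n,N)\le\int_\Gr(2^ne_ns_\rho^2)^N, $$
  and \eqref{eq:pairing} evaluates the right side.
\end{proof}

\subsection{Real quadrics and the proof of Theorem \ref{thm:real}}

The $n$-planes isotropic for a quadric have class $2^n\sigma_\delta$. We need a
degeneration in which all $2^n$ sheets are real, in the spirit of the
construction of $3264$ real conics in \cite{RTV}.

\begin{Lemma}\label{lem:sheets}
  Suppose $\calK$ meets $N$ real Schubert cells of type $\delta$ transversally at
  $c$ real points. Then $R(n,N)\ge2^{nN}c$.
\end{Lemma}

\begin{proof}
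  A real cell of type $\delta$ is given by independent real linear forms
  $\ell_1,\ldots,\ell_{2n}$ on $E$, as follows. On the chart of $\Gr$ where
  $\ell_2,\ell_4,\ldots,\ell_{2n}$ restrict to a basis of $S^*$, write
  $\ell_{2j-1}=\sum_k\Lambda_{jk}\ell_{2k}$. The $\Lambda_{jk}$ are among the
  coordinates of the chart, and the cell is defined by $\Lambda_{jk}=0$ for
  $j\le k$. For $\epsilon\ne0$ put
  $$ H^\epsilon=\sum_j\epsilon^{4j}
  \big(\ell_{2j-1}^2-\epsilon^2\ell_{2j}^2\big). $$
  The equations for a plane to be isotropic for $H^\epsilon$ say that the matrix
  with entries $O_{jk}=\epsilon^{2(j-k)-1}\Lambda_{jk}$ is orthogonal. In
  particular they define a smooth subscheme of the chart.

  Near each of the $2^n$ diagonal sign matrices, the entries of an orthogonal
  matrix on and above the diagonal are real analytic functions $\varphi_{jk}$ of
  the entries below it. The corresponding sheet of the isotropic locus is
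  $$ \Lambda_{jk}=\epsilon^{2(k-j)+1}\,
  \varphi_{jk}\Big(\big(\epsilon^{2(r-s)-1}\Lambda_{rs}\big)_{r>s}\Big),
  \qquad j\le k. $$
  On any bounded set these equations are analytic in $\epsilon$ near $0$, and at
  $\epsilon=0$ they define the cell. For small $\epsilon\neq0$ the $2^n$ sheets
  are disjoint there.

  Do this for each of the $N$ cells. By the implicit function theorem, each of
  the $c$ points and each of the $2^{nN}$ choices of sheets gives a regular real
  solution of \eqref{eq:quadrics}, and these solutions are distinct.
\end{proof}

Fix $a+b=N$. Let $L_0$ be the set of row spans of matrices
$[I|M_1|\cdots|M_N]$ with $M_i$ upper triangular for $i\le a$ and lower
triangular for $i>a$. Let $Y_0$ be its closure, a diagram variety in the sense of
\cite{Liu}. A matrix lies over $L_0$ exactly when $x_1,\ldots,x_n$ are independent
and
\begin{equation}\label{eq:triangular}
  p_{ij}\in\langle x_1,\ldots,x_j\rangle\quad(i\le a),\qquad
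  p_{ij}\in\langle x_j,\ldots,x_n\rangle\quad(i>a).
\end{equation}

\begin{Lemma}\label{lem:Y0}
  The variety $\hat Y_0$ is the birational image of a gallery bundle, and
  $[Y_0]=s_{a\rho}s_{b\rho}$.
\end{Lemma}

\begin{proof}
  Consider galleries of type $(1,2,\ldots,n-1)(1,2,\ldots,n-2)\cdots(1)$. For
  $j\le k$, let $W_{[j,k]}$ be the subspace of dimension $k-j+1$ in the flag
  reached after $j-1$ of the bracketed runs. A gallery is the same as a system of
  subspaces $W_{[j,k]}$ of these dimensions that increase with the interval
  $[j,k]$. Impose
  $$ x_j\in W_{[j,j]},\qquad p_{ij}\in W_{[1,j]}\quad(i\le a),\qquad
  p_{ij}\in W_{[j,n]}\quad(i>a). $$
  Where the $x_j$ are independent we must have
  $W_{[j,k]}=\langle x_j,\ldots,x_k\rangle$, and these conditions become
  \eqref{eq:triangular}. This proves the first claim.

  Let $\Omega\subseteq\Gr$ be the locus where some flag $W$ has $x_j,p_{ij}\in W_j$
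  for all $j$ and all $i\le a$. Let $\Omega'$ be the locus where some flag $W'$ has
  $x_j,p_{ij}\in W'_{n+1-j}$ for all $j$ and all $i>a$. These are Schubert
  varieties of classes $s_{a\rho}$ and $s_{b\rho}$. In the big cell they are
  linear spaces that meet transversally along $L_0$. It suffices to show that
  $\Omega\cap\Omega'$ has no component besides $Y_0$.

  Stratify the pairs $(W,W')$ by relative position. On the stratum indexed by
  $\tau\in S_n$ there is a basis $(v_k)$ with $W_j=\langle v_k:k\le j\rangle$ and
  $W'_{n+1-j}=\langle v_k:\tau(k)\ge j\rangle$. This stratum has codimension
  $\ell(\tau)$. Over a point of it, the $p_{ij}$ range over a vector space of
  dimension independent of $\tau$, and the $x_j$ over one of dimension
  $$ \sum_j\#\{k:k\le j\le\tau(k)\}=\sum_{k:\,\tau(k)\ge k}(\tau(k)-k+1). $$
  Each $k$ is the left end of at least $\tau(k)-k$ inversions. If $\tau\ne1$ then
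  $\tau(k)<k$ for some $k$, so the sum is less than $\ell(\tau)+n$. For $\tau=1$
  it equals $n$, and the matrices so obtained are dense in $\hat Y_0$. Hence the
  other strata contribute loci of dimension less than $\dim Y_0$. But every
  component of $\Omega\cap\Omega'$ has at least the expected dimension, which is
  $\dim Y_0$.
\end{proof}

\begin{Lemma}\label{lem:two}
  For $n=2$, the variety $\hat Y$ is split (with $\calB$ a point), and
  $D(2,N)=4^N(2^N-N)$.
\end{Lemma}

\begin{proof}
  Write $\Psi_N$ to show the dependence on $N\ge0$, and let $w_1,\ldots,w_4$ be
  the weights $\xi_j+\eta_k$. The definition reads
  $\Psi_N=\sum_k(e_1-w_k)^N\prod_{l\ne k}w_l/(w_l-w_k)$. Lagrange interpolation
  gives
  $$ \sum_N\Psi_Ny^N=\frac1{1-ye_1}
  \Big(1-\prod_k\frac{yw_k}{1-ye_1+yw_k}\Big). $$
  Set $\eta=0$ and $\Pi=(1-y\xi_1)(1-y\xi_2)$. The product over $k$ becomes
  $y^4e_2^2/\Pi^2$, and $1-ye_1=\Pi-y^2e_2$. So the series equals
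  $1/\Pi+y^2e_2/\Pi^2$, that is,
  \begin{equation}\label{eq:two}
    \Psi_N(\xi,0)=h_N+\sum_{r=1}^{N-1}e_2\,h_{r-1}\,h_{N-r-1}.
  \end{equation}
  By the Pieri rule the $r$th summand is $\sum_{j=1}^{\min(r,N-r)}s_{(N-j,j)}$.
  The multiplicity of $V_{(N-j,j)}$ in $(\C^2)^{\otimes N}$ is
  $\binom Nj-\binom N{j-1}$. So \eqref{eq:pairing} gives
  $$ 4^{-N}D(2,N)=1+\sum_{r=1}^{N-1}\Big(\binom Nr-1\Big)=2^N-N. $$

  Let $\gamma$ be the arc that multiplies $p_{i1}$ by $t^i$. Where $x_1,x_2$ are
  independent, $\gamma(t)\hat Y$ is defined by
  $$ x_1\wedge p_{i1}+t^i\,x_2\wedge p_{i2}=0,\qquad i=1,\ldots,N. $$
  Let $Z_0$ be the variety where $x_1$ and all the $p_{i1}$ lie on one line. For
  $1\le r\le N-1$, let $Z_r$ be the variety where $x_1=0$, the $p_{i1}$ with $i>r$
  lie on one line, and $x_2$ and the $p_{i2}$ with $i<r$ lie on one line. These
  are distinct real varieties of codimension $N$, and their multidegrees are the
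  terms of \eqref{eq:two}.

  Each $Z_r$ lies in the limit. To see this, substitute $x_1=t^rx'$ and divide the
  $i$th equation by $t^{\min(i,r)}$. For fixed independent $x',x_2$, the resulting
  linear equations in the $p_{ij}$ are independent for all $t$, including $t=0$.
  So every solution at $t=0$ is a limit of solutions at $t\ne0$. A general point
  of $Z_0$ is such a solution with $x'=x_1$. A general point of $Z_r$, $r\ge1$, is
  one with $x'$ the multiple of $p_{N1}$ that satisfies the $r$th equation.

  By \eqref{eq:two} the degrees of the $Z_r$ add up to that of $\hat Y$. Hence
  $\hat Y_\gamma=\sum_rZ_r$, and $\gamma$ is simple. The multidegree of each $Z_r$
  is a sum of distinct Schur polynomials, so Lemma \ref{lem:multfree} completes
  the splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
  By Lemma \ref{lem:Y0} and \eqref{eq:pairing},
  $$ c:=\int_{Y_0}s_\delta^N
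  =\dim\Hom_{SL_n}\big(V_{a\rho}\otimes V_{b\rho},V_\rho^{\otimes N}\big). $$
  By Propositions \ref{prop:gallery} and \ref{prop:realpoints}, there are $N$ real
  cells of type $\delta$ that meet $L_0$ transversally in $c$ real points.

  Let $g_\epsilon\in GL(E)$ multiply $p_{ij}$ by $\epsilon^{-j}$ for $i\le a$, and
  by $\epsilon^j$ for $i>a$. Then $g_\epsilon\calK$ is the linear subspace of the
  big cell on which, for all $j<k$,
  $$ (M_i)_{kj}=\epsilon^{k-j}(M_i)_{jk}\quad(i\le a),\qquad
  (M_i)_{jk}=\epsilon^{k-j}(M_i)_{kj}\quad(i>a). $$
  It tends to $L_0$ as $\epsilon\to0$. So for small real $\epsilon\ne0$ it meets
  the same cells transversally at $c$ real points. Translate by $g_\epsilon^{-1}$
  and apply Lemma \ref{lem:sheets}, to get $R(n,N)\ge2^{nN}c$.

  If $N=2$ or $n=1$, this lower bound equals the upper bound for $D(n,N)$ in
  Theorem \ref{thm:complex}. Since $R\le D$, all of them coincide. If $n=2$, Lemma
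  \ref{lem:two} lets us apply Proposition \ref{prop:realpoints} to $Y$ itself.
  Lemma \ref{lem:sheets} then gives $R(2,N)\ge4^N\int_Ys_\delta^N=D(2,N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
  If $V_\lambda$ occurs in $V_\rho\otimes V_\rho$, then $\lambda\le2\rho$ in
  dominance order. In the linear function $\sum_{j<k}(\lambda_j-\lambda_k)/(k-j)$
  the coefficient of $\lambda_j$ decreases with $j$, so its value at $\lambda$ is
  at most its value $2\binom n2$ at $2\rho$. Weyl's dimension formula and the
  inequality of arithmetic and geometric means give
  $\dim V_\lambda\le3^{\binom n2}$. As $\dim V_\rho=2^{\binom n2}$, the tensor
  square has at least $(4/3)^{\binom n2}$ irreducible summands.

  Now fix $n$, and let $N=2a$. Since $V_{a\rho}\otimes V_{a\rho}$ contains the
  trivial representation of $SL_n$, Theorem \ref{thm:real} gives
  $R(n,N)\ge2^{nN}\dim\End_{SL_n}(V_\rho^{\otimes a})$. The number of distinct
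  constituents of $V_\rho^{\otimes a}$, and their dimensions, are bounded by a
  polynomial in $a$. So $R(n,N)$ is at least $2^{N\binom{n+1}2}$ divided by a
  polynomial in $N$. For odd $N$ use $R(n,N)\ge R(n,N-1)$, which follows by taking
  $H_N=\langle x,p_N\rangle$. B\'ezout's theorem gives the upper bound.
\end{proof}

\section{Games and Riccati equations}\label{sec:games}

\subsection{Equilibria}
We recall the standard completion of squares. Let $F$ be stabilizing. Then
\eqref{eq:R1} is a Lyapunov equation, with a unique symmetric solution $K_i$.
Since $q_i$ is definite on $U_i$, the left side of \eqref{eq:R2} equals
$q_i(u,\Delta_ix)$ for a unique linear map $\Delta_i:\R^n\to U_i$.

Suppose player $i$ replaces $F_i$ by $F_i+\Theta$, and the result is stabilizing.
Integrating the derivative of $\langle K_ix,x\rangle$ along the new trajectory
from $x_0$ gives
$$ J_i=\langle K_ix_0,x_0\rangle+\int_0^\infty
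\big(2q_i(\Theta x,\Delta_ix)+q_i(\Theta x)\big)\,dt. $$
If $\Delta_i=0$, this is least at $\Theta=0$. Otherwise, for small $\epsilon>0$
the choice $\Theta=-\epsilon\Delta_i$ lowers $J_i$ whenever $\Delta_ix_0\ne0$. So
$F$ is an equilibrium exactly when \eqref{eq:R2} holds for every $i$.

\subsection{From games to quadrics}
Call a game {\dfn nondegenerate} if the map $U\to\bigoplus_iU_i^*$ given by
$u\mapsto(q_i(\cdot,u)|_{U_i})_i$ is invertible. Any game becomes nondegenerate
on adding $\epsilon|u_i|^2$ to each $q_i$, for all but finitely many $\epsilon$.
A nondegenerate game has a unique linear map $\phi:E\to\R^n\oplus U$ that
preserves $x$ and satisfies
\begin{equation}\label{eq:phi}
  q_i(u,\phi(x,p))+\langle p_i,f(u)\rangle=0
  \qquad\text{for all $i$ and all $u\in U_i$.}
\end{equation}
Equation \eqref{eq:R2} then says that $\bar Fx=\phi(x,Kx)$. Eliminating $F$ turns
\eqref{eq:R1} into \eqref{eq:quadrics}, for the {\dfn quadrics of the game}
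$$ H_i=q_i\circ\phi+2\langle p_i,f\circ\phi\rangle. $$
The two schemes of solutions are thus isomorphic over $\R$.

\subsection{From quadrics to games}

\begin{Lemma}\label{lem:universal}
  Every real $H$ is the tuple of quadrics of a nondegenerate game with
  $\dim U_i=2n$, in which each solution has $f\circ\bar F=-\sum_jK_j$. In this
  game $q_i$ is positive definite whenever the form
  $$ r_i=H_i-|p_i|^2+2\Big\langle p_i,\sum_jp_j\Big\rangle $$
  is positive definite on $E$.
\end{Lemma}

\begin{proof}
  Write $u_i=(v_i,w_i)\in\R^n\oplus\R^n$, with indices modulo $N$, and put
  $f=\sum_jv_j$. Let $\psi_i:\R^n\oplus U\to E$ preserve $x$, and set $p_j=-v_j$
  for $j\ne i$ and $p_i=-w_{i+1}$. Since $N\ge2$, the map $\psi_i$ vanishes on
  $U_i$. Define
  $$ q_i=|v_i|^2+\sum_j|w_j-v_{j-1}|^2+r_i\circ\psi_i. $$
  This is positive definite on $U_i$, and its last term does not contribute to
  \eqref{eq:phi}. The $w$-components of \eqref{eq:phi} say that $w_i=v_{i-1}$ for
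  all $i$. The $v$-components then say that $v_i=-p_i$. Hence the game is
  nondegenerate, $\psi_i\circ\phi$ is the identity, and $f\circ\phi=-\sum_jp_j$.
  Its $i$th quadric is $|p_i|^2+r_i-2\langle p_i,\sum_jp_j\rangle=H_i$.

  If $r_i$ is positive definite, then $q_i\ge0$. A vector on which $q_i$ vanishes
  has $w_j=v_{j-1}$ for all $j$, so it equals $\phi(x,p)$ for some $(x,p)$. Then
  $r_i(x,p)=0$, so the vector is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:games}]
  Regular solutions persist under a small real perturbation of the game, and real
  ones stay real. So for the upper bounds in (1) and (2) we may assume the game is
  nondegenerate. They then follow from Theorem \ref{thm:complex} and the
  definition of $R(n,N)$.

  The quadrics depend rationally on the game. If every $\dim U_i\ge2n$, then all
  real $H$ occur: use Lemma \ref{lem:universal}, and let any additional controls
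  enter only through a sum of squares in their owner's cost. Hence a general game
  has general quadrics, which finishes (1).

  For (2), choose $H$ with $R(n,N)$ regular real solutions. Replace each $H_i$ by
  $$ H_i(x,p_1-cx,\ldots,p_N-cx), $$
  which adds $cI$ to every $K_j$ in every solution. For large $c$, the matrix
  $-\sum_jK_j$ is negative definite at all the regular real solutions. They are
  then equilibria of the game in Lemma \ref{lem:universal}.

  For (3), start from the same $H$, introduce $p_{N+1}$, and put
  $$ H'_{N+1}=\sum_{j\le N}|p_j|^2-\langle x,p_{N+1}\rangle,\qquad
  H'_i=H_i+\kappa H'_{N+1}\quad(i\le N). $$
  The last equation says that $K_{N+1}=\sum_{j\le N}K_j^2$, so the scheme of
  solutions is unchanged. For large $\kappa$ every $H'_i$ is positive semidefinite
  on $\{x=0\}$. Adding $\epsilon|p|^2$ to each, with $\epsilon>0$ small, makes them
  positive definite there and keeps at least $R(n,N)$ regular real solutions.

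  Now shift by $c$ as before. In the coordinates $y=cx$ and $p'_j=p_j-cx$, the form
  $r_i$ of Lemma \ref{lem:universal} is
  $$ r_i=H'_i(y/c,p')+\theta_i(y,p'), $$
  where $\theta_i$ depends on neither $c$ nor $H'$, and
  $\theta_i(y,0)=(2N+1)|y|^2$. Multiplying $H'$ by a large constant does not change
  the solutions, and makes each $H'_i(0,p')+\theta_i(y,p')$ positive definite. For
  large $c$ every $r_i$ is then positive definite, and every regular real solution
  is stabilizing.
\end{proof}

\section{Beyond two players}\label{sec:beyond}

We do not know whether $R(n,N)=D(n,N)$ when $n,N\ge3$. By Proposition
\ref{prop:realpoints} and Lemma \ref{lem:sheets}, it would be enough to show that
$\hat Y$ is split. Our lower bound uses only the component $Y_0$ of a
degeneration of $Y$. For two players that component accounts for every solution,
but Lemma \ref{lem:two} shows that with more players others are needed.

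One can also restrict the class of games, by bounding the number of controls, by
forbidding cross terms in the costs, or by requiring positive definite costs
without adding a player. The bound $D(n,N)$ holds in each of these classes, but
our constructions do not show that it is attained there.

\end{document}
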